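\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal lower bounds on spin relaxation in solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a magnetic center that is coupled to rotations of the lattice and, in an arbitrary way, to its deformations. The minimum of the one-phonon relaxation rate over all such couplings is obtained for any harmonic solid. The rate of a rigid cluster, commonly taken for a lower bound, is shown to be one in isotropic and cubic media. In the other crystal systems it generically is not, and in layered crystals it can exceed the true minimum by an arbitrarily large factor. For Kramers doublets we derive an optimal inequality between the rates at any two orientations of the magnetic field. It contains only the measured $g$ tensor, the density, and the elastic constants, and it needs no model of the angular momentum of the doublet. The part of the two-phonon amplitude that deformations cannot change is identified, and the minimum of the Raman relaxation matrix of a Kramers doublet is found.
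\end{abstract}

\maketitle

\section{Introduction}

The lifetime of a spin state in an insulator is ultimately limited by phonons. The basic processes, emission of one phonon and Raman scattering, have long been understood~\cite{waller,vanvleck,orbach,ab}. Their rates contain derivatives of the crystal field with respect to atomic displacements, which are numerous and seldom known. It is natural to ask how slow the relaxation can be, whatever values these constants take.

One part of the coupling is fixed by symmetry, because a transverse phonon turns the crystal field together with the lattice~\cite{melcher,dohm}. Chudnovsky, Garanin, and Schilling~\cite{cgs} computed the resulting one-phonon rate for a rigid cluster with an arbitrary spin Hamiltonian. For a transition $\psi_+\to\psi_-$ of frequency $\omega_0$ in an isotropic medium, their result can be written as
\begin{equation}
W_0^{\rm rig}=\frac{\omega_0^3|\bm\tau|^2}{12\pi\hbar\rho v_t^5},\qquad
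\bm\tau=-i\hbar\omega_0\langle\psi_-|\mathbf S|\psi_+\rangle+\mathbf H\times\langle\psi_-|\mathbf M|\psi_+\rangle .
\label{cgs}
\end{equation}
Here $\rho$ is the density, $v_t$ is the transverse sound velocity, $\mathbf H$ is the magnetic field, and $\mathbf M$ is the magnetic moment. They proposed that the rotational rate bounds the decoherence of every spin qubit from below. The approach was later extended to quantum dots~\cite{ccg05} and to two-phonon processes~\cite{ccg06}. Its most complete form is due to Ho and Chibotaru~\cite{ho}. They expressed the direct and Raman rates of rigid Kramers and non-Kramers centers through the magnetic properties of the ground doublet, and found a $T^9$ Raman law for both. In these works, too, the rigid rates are regarded as lower bounds.

That interpretation has two gaps. First, a phonon rotates and deforms the lattice at the same time, so that amplitudes add rather than rates. The one-phonon interference averages out in an isotropic medium, which is the usual setting of calculations that keep both couplings~\cite{ll}. Real crystals are anisotropic, and for two phonons the separation of rotation from strain is itself not obvious. Second, Eq.~(\ref{cgs}) needs matrix elements of the angular momentum, whereas spin resonance measures those of the magnetic moment. References~\cite{ccg05} and~\cite{ho} relate the two in different ways, and so assign different rates to the same $g$ tensor.

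In this paper we close both gaps by minimizing the rates over everything that symmetry leaves free. There are three results. Equation~(\ref{direct}) is the exact minimum of the one-phonon rate in any harmonic solid, and it shows when the rigid rate is a bound and when it is not. Equation~(\ref{pair}) is the best possible inequality between the rates of a Kramers doublet at two field orientations, given only its $g$ tensor. Equations~(\ref{raman}) and~(\ref{Ybound}) bound the Raman rates for arbitrary couplings, the second one optimally. As in Refs.~\cite{cgs,ccg05,ccg06,ho}, each rate is taken in the lowest order of perturbation theory in which it appears.

Section~\ref{sec:int} sets up the general interaction and isolates the part of the lattice rotation that is uncorrelated with deformation. The one- and two-phonon matrix elements are obtained in Sec.~\ref{sec:me} and evaluated for doublets in Sec.~\ref{sec:doublet}. The bounds are derived in Sec.~\ref{sec:rates}, and their consequences are considered in Sec.~\ref{sec:disc}. The Appendices contain a solvable layered crystal, the time-reversal analysis, the centers that attain the bounds, and some angular averages.

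\section{Spin-lattice interaction}
\label{sec:int}

\subsection{Rotations and deformations}

The center has a finite number of states, on which a rotation by an angle $\bm\theta$ acts as $\hat R=e^{-i\mathbf S\cdot\bm\theta}$. Here $\mathbf S$ is the total angular momentum of the center in units of $\hbar$. It may be one spin or a sum of several, and it may include an orbital part. The Hamiltonian $\hat{\mathcal H}(q,\mathbf H)$ depends smoothly on the field and on lattice coordinates $q_\alpha$ that are linear in the displacements. We write $q=(\delta\bm\phi,\varepsilon)$ and consider two cases.

For a \emph{point center} in an elastic continuum, $\delta\bm\phi=\frac12\nabla\times\mathbf u$, and $\varepsilon$ stands for the six components of the strain. For an \emph{extended center}, $\hat{\mathcal H}$ depends on the relative positions of $N$ noncollinear atoms. Then $\delta\bm\phi$ are the three angles of an infinitesimal rigid rotation, and $\varepsilon$ stands for $3N-6$ coordinates that vanish for such a rotation. In the second case the host can be any harmonic solid, with surfaces, disorder, or optical modes.

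We assume only two symmetries. Rotating the atoms and the field together transforms $\hat{\mathcal H}$ into $\hat R\hat{\mathcal H}\hat R^{-1}$, and time reversal changes only the sign of $\mathbf H$. Expansion in the displacements gives
\begin{equation}
\hat{\mathcal H}=\hat H_S+\hat X_\alpha q_\alpha+\tfrac12\hat X_{\alpha\beta}q_\alpha q_\beta+\dots,\qquad
\hat X_\alpha q_\alpha=\hat{\bm\tau}\cdot\delta\bm\phi+\hat\Lambda\cdot\varepsilon ,
\label{expand}
\end{equation}
with $\hat X_{\alpha\beta}=\hat X_{\beta\alpha}$ and summation over repeated indices. If the atoms are rotated by $\delta\bm\phi$ at fixed field, the Hamiltonian becomes $\hat R\hat H_S(\mathbf H-\delta\bm\phi\times\mathbf H)\hat R^{-1}$ to first order. Hence
\begin{equation}
\hat{\bm\tau}=i[\hat H_S,\mathbf S]+\mathbf H\times\mathbf M,\qquad \mathbf M=-\partial\hat H_S/\partial\mathbf H .
\label{torque}
\end{equation}
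For $\mathbf M=g_0\mu_B\mathbf S$ this is the coupling of Ref.~\cite{cgs}. The operators $\hat\Lambda$ are not fixed by rotational invariance. They describe the modulation of the crystal field, of the exchange constants, and of the $g$ tensor. We call the center rigid if $\hat\Lambda=0$.

\subsection{Irreducible part of the rotations}
\label{sec:K}

In terms of real normal modes, $q_\alpha=\sum_\nu q_{\alpha\nu}(a_\nu+a_\nu^\dagger)$. The host enters the rates through the real, symmetric, positive semidefinite matrix
\begin{equation}
J_{\alpha\beta}(\omega)=\sum_\nu q_{\alpha\nu}q_{\beta\nu}\,\delta(\omega-\omega_\nu).
\end{equation}
We split it into blocks and define
\begin{equation}
L=J_{\phi\varepsilon}J_{\varepsilon\varepsilon}^{-1},\qquad
K=J_{\phi\phi}-J_{\phi\varepsilon}J_{\varepsilon\varepsilon}^{-1}J_{\varepsilon\phi}.
\label{K}
\end{equation}
If $J_{\varepsilon\varepsilon}$ is singular its pseudoinverse is meant, and positivity of $J$ still ensures $LJ_{\varepsilon\varepsilon}=J_{\phi\varepsilon}$. The $3\times3$ matrix $K$ is known as the Schur complement, or shorted operator~\cite{anderson}. It is the spectral density of
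\begin{equation}
\bm\chi=\delta\bm\phi-L\varepsilon ,
\end{equation}
the part of the rotation that is uncorrelated with every deformation. For any complex vector $x=(\bm\tau,\lambda)$, completing the square gives
\begin{equation}
x^\dagger Jx=\bm\tau^\dagger K\bm\tau+(\lambda+L^T\bm\tau)^\dagger J_{\varepsilon\varepsilon}(\lambda+L^T\bm\tau).
\label{square}
\end{equation}
Thus $J\ge\tilde K\ge0$, where $\tilde K$ is $K$ padded with zeros. If primes refer to a second frequency, then
\begin{equation}
J'\otimes J-\tilde K'\otimes\tilde K=(J'-\tilde K')\otimes J+\tilde K'\otimes(J-\tilde K)\ge0 .
\label{tensor}
\end{equation}

Consider now a point center in a homogeneous medium with positive definite elastic constants $C_{abcd}$. Define the positive matrix $\mathcal V(\mathbf n)$ by $\rho(\mathcal V^2)_{ac}=C_{abcd}n_bn_d$. Its eigenvalues are the sound velocities $v_s$ along the unit vector $\mathbf n$, and its eigenvectors are the polarizations $\mathbf e_s$. Summing over plane waves, one finds for the pair $\partial_bu_a$, $\partial_du_c$
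\begin{equation}
J_{ab,cd}=\frac{\hbar\omega^3}{4\pi^2\rho}\big\langle n_bn_d\,(\mathcal V^{-5})_{ac}\big\rangle ,
\label{Jcont}
\end{equation}
where the brackets denote the average over $\mathbf n$. Therefore $L$ is independent of frequency, and
\begin{equation}
K=\frac{\hbar\omega^3}{24\pi^2\rho}\,\kappa,\qquad
J_{\phi\phi}=\frac{\hbar\omega^3}{24\pi^2\rho}\,\kappa^{\rm rig},
\label{kappa}
\end{equation}
with constant matrices $\kappa$ and $\kappa^{\rm rig}$. They satisfy
\begin{equation}
v_{\max}^{-5}\le\kappa\le\kappa^{\rm rig},
\label{kappabounds}
\end{equation}
where $v_{\max}$ is the largest sound velocity. The right inequality follows from Eq.~(\ref{K}), and the left one is derived in Appendix~\ref{app:useful}.

In a cubic crystal $J_{\phi\varepsilon}=0$. Indeed, the twofold axes allow $\delta\phi_x$ to correlate only with $\varepsilon_{yz}$. The fourfold rotation about $x$, which is a symmetry of every cubic elastic tensor, preserves $\delta\phi_x$ and reverses $\varepsilon_{yz}$. In this case $\kappa=\kappa^{\rm rig}$ is the scalar
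\begin{equation}
v_t^{-5}\equiv\frac12\Big\langle\sum_s|\mathbf n\times\mathbf e_s|^2v_s^{-5}\Big\rangle ,
\label{cubic}
\end{equation}
in which $v_t$ reduces to the transverse velocity for an isotropic medium.

\section{Matrix elements of the interaction}
\label{sec:me}

Let $|\psi_\pm\rangle$ be eigenstates of $\hat H_S$ with $E_+-E_-=\hbar\omega_0\ge0$, and let $n_\omega$ be the Bose occupation number.

\subsection{One phonon}

The amplitude of emission into the mode $\nu$ is $x_\alpha q_{\alpha\nu}$, where $x_\alpha=\langle\psi_-|\hat X_\alpha|\psi_+\rangle$. Thus $x=(\bm\tau,\lambda)$. By Eq.~(\ref{torque}), $\bm\tau$ is the vector of Eq.~(\ref{cgs}), while $\lambda=\langle\psi_-|\hat\Lambda|\psi_+\rangle$ is unknown. The golden rule gives the downward rate $W_0(n_{\omega_0}+1)$ and the upward rate $W_0n_{\omega_0}$, where
\begin{equation}
W_0=\frac{2\pi}{\hbar^2}\,x^\dagger J(\omega_0)\,x .
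\label{W0}
\end{equation}

\subsection{Two phonons}

In a Raman process a phonon $\nu$ of frequency $\omega$ is absorbed, and a phonon $\nu'$ of frequency $\omega'=\omega+\omega_0$ is emitted. Put $\bar E=(E_++E_-)/2$ and $\bar\omega=(\omega+\omega')/2$. To second order in the displacements the amplitude is $A_{\alpha\beta}q_{\alpha\nu'}q_{\beta\nu}$, where $A_{\alpha\beta}=\langle\psi_-|\hat A_{\alpha\beta}|\psi_+\rangle$ and
\begin{equation}
\hat A_{\alpha\beta}=\hat X_{\alpha\beta}+\hat X_\alpha\hat Z_+\hat X_\beta+\hat X_\beta\hat Z_-\hat X_\alpha,\qquad
\hat Z_\pm=(\bar E\pm\hbar\bar\omega-\hat H_S)^{-1}.
\label{A}
\end{equation}
The corresponding rate is
\begin{equation}
W_R=\frac{2\pi}{\hbar^2}\int_0^{\omega_c}d\omega\;n_\omega(n_{\omega'}+1)\,A^\dagger\big[J(\omega')\otimes J(\omega)\big]A .
\label{WR}
\end{equation}
We choose $\omega_c$ below the first resonance of $\hat Z_\pm$ at positive $\omega$. Higher frequencies, including Orbach processes, can only add to the rate.

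Let $a,b,c$ label the components of $\delta\bm\phi$. Even the block $A_{ab}$ is not fixed by $\hat H_S$. The reason is that $\hat\Lambda$ multiplies the full nonlinear strain~\cite{melcher,dohm}, and the displacement $\mathbf u=\delta\bm\phi\times\mathbf r$ produces the second-order strain $\frac12(\delta_{ab}|\delta\bm\phi|^2-\delta\phi_a\delta\phi_b)$. Consequently $\hat X_{ab}$ depends on $\hat\Lambda$. However, $\hat X_{ab}$ is symmetric, so it drops out of the antisymmetric part of the block. Since
\begin{equation}
\hat Z_+-\hat Z_-=-2\hbar\bar\omega\hat Z,\qquad \hat Z=\big[(\hat H_S-\bar E)^2-\hbar^2\bar\omega^2\big]^{-1},
\end{equation}
that part is
\begin{equation}
\tfrac12(\hat A_{ab}-\hat A_{ba})=-i\hbar\bar\omega\,\epsilon_{abc}\hat f_c,\qquad
\hat{\mathbf f}=-i\,\hat{\bm\tau}\times\hat Z\hat{\bm\tau}.
\label{f}
\end{equation}
\emph{It is the same for all magnetoelastic couplings of first and second order.}

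\section{Spin matrix elements for doublets}
\label{sec:doublet}

Let $P$ project on a ground doublet at $\mathbf H=0$, and let $E_g$ be the distance from its center to the nearest other level.

\subsection{Kramers doublet in a weak field}

Both $\mathbf S$ and $\mathbf M$ are odd under time reversal. In a Kramers doublet they are therefore traceless:
\begin{equation}
P\mathbf SP=\tfrac12\,j\bm\sigma,\qquad P\mathbf MP=\tfrac12\mu_B\,g\bm\sigma .
\label{jg}
\end{equation}
Here $\bm\sigma$ are the Pauli matrices, and $j$ and $g$ are real $3\times3$ matrices that map pseudospin vectors to real-space vectors. Spin resonance measures $G=gg^T$. The case $\mathbf M=g_0\mu_B\mathbf S$, considered in Ref.~\cite{ho}, gives $j=g/g_0$. Letting the pseudospin rotate as a true spin, as in Ref.~\cite{ccg05}, gives $j=1$. In general $j$ and $g$ are independent, because spin and orbital moments enter $\mathbf S$ and $\mathbf M$ with different weights.

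Write the field as $\mathbf H=(\hbar\omega_0/\mu_B)\mathbf h$ with $\mathbf h\cdot G\mathbf h=1$. Then $\mathbf b=g^T\mathbf h$ is a unit vector, and the Zeeman Hamiltonian of the doublet is $-\frac12\hbar\omega_0\mathbf b\cdot\bm\sigma$. Both terms of $\bm\tau$ in Eq.~(\ref{cgs}) are already of first order in the field. To leading order in $\mu_BH/E_g$ we may thus take $|\psi_\pm\rangle$ to be eigenstates of $\mathbf b\cdot\bm\sigma$.

For any right-handed orthonormal triad $(\mathbf v_1,\mathbf v_2,\mathbf b)$ one has, up to a phase, $\bm\sigma_{-+}\equiv\langle\psi_-|\bm\sigma|\psi_+\rangle=\mathbf v_1-i\mathbf v_2$. It follows that $-i\bm\sigma_{-+}=\bm\sigma_{-+}\times\mathbf b$, and
\begin{equation}
\bm\tau=\tfrac12\hbar\omega_0\big[\mathbf t(\mathbf v_1)-i\,\mathbf t(\mathbf v_2)\big],\qquad
\mathbf t(\mathbf v)=j(\mathbf v\times\mathbf b)+\mathbf h\times g\mathbf v .
\label{t}
\end{equation}

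\subsection{The Raman vector in zero field}
\label{sec:fzero}

At $\mathbf H=0$ one has $\hat{\bm\tau}=i[\hat H_S,\mathbf S]$. Intermediate states inside the doublet then do not contribute to $\hat{\mathbf f}$, and Eq.~(\ref{f}) gives
\begin{equation}
\mathbf f_{-+}=-i\sum_{\xi\notin P}\left[1+\frac{\hbar^2\omega\omega'}{(E_\xi-\bar E)^2-\hbar^2\bar\omega^2}\right]\mathbf S_{-\xi}\times\mathbf S_{\xi+}.
\label{fsum}
\end{equation}
We have used $(E_\xi-E_+)(E_\xi-E_-)=(E_\xi-\bar E)^2-\hbar^2\omega_0^2/4$ and $\bar\omega^2-\omega_0^2/4=\omega\omega'$. By the Cauchy--Schwarz inequality, the second term in the brackets contributes at most
\begin{equation}
S(S+1)\frac{\hbar^2\omega\omega'}{E_g^2-\hbar^2\bar\omega^2}
\label{error}
\end{equation}
in norm, where $S$ is the largest spin present. The first term is summed by completeness and $\mathbf S\times\mathbf S=i\mathbf S$. At low frequency one obtains
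\begin{equation}
P\hat{\mathbf f}P=P\mathbf SP+i\,P\mathbf SP\times P\mathbf SP .
\label{berry}
\end{equation}

For two tunnel-split singlets of an integer spin, the states can be chosen even under time reversal. All components of $P\mathbf SP$ are then multiples of $\sigma_y$, so that $\mathbf f_{-+}=\mathbf S_{-+}$. For a Kramers doublet, Eq.~(\ref{jg}) gives
\begin{equation}
P\hat{\mathbf f}P=\tfrac12f\bm\sigma,\qquad f=j-\cof j ,
\label{fj}
\end{equation}
where $\cof$ denotes the matrix of cofactors. In the principal axes of $j$, $f_x=j_x-j_yj_z$, and cyclically.

These expressions are not new in themselves. Equation~(\ref{berry}) is the non-Abelian Berry curvature of a rotated doublet~\cite{zee,sereb}. The combinations $j_x-j_yj_z$ appear in Ref.~\cite{ho}, and the geometric nature of zero-field two-phonon relaxation was explained in Ref.~\cite{sanjose}. What we need is that they give the protected amplitude~(\ref{f}).

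\section{Lower bounds on spin-phonon relaxation}
\label{sec:rates}

\subsection{Direct processes}

Equations~(\ref{W0}) and~(\ref{square}) give, for any spin Hamiltonian, field, and pair of levels,
\begin{equation}
W_0\ge W_0^{\min}=\frac{2\pi}{\hbar^2}\,\bm\tau^\dagger K(\omega_0)\bm\tau
=\frac{\omega_0^3}{12\pi\hbar\rho}\,\bm\tau^\dagger\kappa\bm\tau .
\label{direct}
\end{equation}
The last form refers to a point center. Equality holds for $\hat\Lambda=-L^T\hat{\bm\tau}$, and Appendix~\ref{app:attain} shows that this coupling is compatible with both symmetries. Hence Eq.~(\ref{direct}) is the exact minimum. The slowest center is one that turns by the angle $\bm\chi$ instead of $\delta\bm\phi$.

The rigid rate exceeds the minimum by
\begin{equation}
W_0^{\rm rig}-W_0^{\min}=\frac{2\pi}{\hbar^2}(J_{\varepsilon\phi}\bm\tau)^\dagger J_{\varepsilon\varepsilon}^{-1}(J_{\varepsilon\phi}\bm\tau).
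\end{equation}
It is therefore a lower bound if and only if $J_{\varepsilon\phi}\bm\tau=0$. For point centers in isotropic and cubic media this condition always holds, which proves the claim of Ref.~\cite{cgs} there, with $v_t$ given by Eq.~(\ref{cubic}). In any crystal, Eq.~(\ref{kappabounds}) shows that Eq.~(\ref{cgs}) becomes a valid bound when $v_t$ is replaced by $v_{\max}$.

Outside the cubic system the claim fails. Appendix~\ref{app:layer} treats a family of hexagonal media for which, for $\bm\tau$ in the basal plane,
\begin{equation}
\frac{W_0^{\min}}{W_0^{\rm rig}}=\frac{4r}{(1+r)^2},\qquad
r=\frac{\sqrt{C_{33}C_{44}}}{2}\left(\frac1{C_{11}}+\frac1{C_{66}}\right).
\label{ratio}
\end{equation}
Here the rigid rate is computed with the true anisotropic phonons. The ratio tends to zero with the interlayer shear modulus $C_{44}$.

This failure is generic. A hexagonal elastic tensor is a special case of the tensor of each of the six noncubic crystal systems. By Eq.~(\ref{Jcont}), $J_{\varepsilon\phi}$ is real-analytic on the convex set of positive definite tensors of a given system. Being nonzero at one point of that set, it is nonzero at almost all of them.

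\subsection{Kramers doublets with a known $g$ tensor}
\label{sec:g}

We now eliminate $j$ as well. Write $\|\mathbf a\|^2=\mathbf a\cdot\kappa\mathbf a$ for a real vector $\mathbf a$. Since $\kappa$ is real and symmetric, Eqs.~(\ref{direct}) and~(\ref{t}) give
\begin{equation}
W_0\ge W_*\big(\|\mathbf t(\mathbf v_1)\|^2+\|\mathbf t(\mathbf v_2)\|^2\big),\qquad
W_*=\frac{\hbar\omega_0^5}{48\pi\rho}.
\label{Wt}
\end{equation}
All relations in this subsection hold to leading order in $\mu_BH/E_g$.

For one orientation of the field, $j$ can be chosen so that the right-hand side vanishes. The same $j$, however, must serve for every orientation. Consider two fields $\mathbf h_1$ and $\mathbf h_2$ that give the same $\omega_0$. Let
\begin{equation}
\cos\vartheta=\mathbf b_1\cdot\mathbf b_2=\mathbf h_1\cdot G\mathbf h_2,\qquad 0<\vartheta<\pi ,
\end{equation}
and introduce the unit vectors
\begin{equation}
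\mathbf w=\frac{\mathbf b_1\times\mathbf b_2}{\sin\vartheta},\qquad
\mathbf u_1=\frac{\mathbf b_2-\mathbf b_1\cos\vartheta}{\sin\vartheta},\qquad
\mathbf u_2=\frac{\mathbf b_1-\mathbf b_2\cos\vartheta}{\sin\vartheta}.
\end{equation}
For $k=1,2$ the vectors $\mathbf u_k$ and $\mathbf w$ form an orthonormal pair perpendicular to $\mathbf b_k$, so they can be used in Eq.~(\ref{Wt}). Because $\mathbf u_1\times\mathbf b_1=-\mathbf w$ and $\mathbf u_2\times\mathbf b_2=\mathbf w$, one has
\begin{equation}
\mathbf t_1(\mathbf u_1)=-j\mathbf w+\mathbf h_1\times g\mathbf u_1,\qquad
\mathbf t_2(\mathbf u_2)=j\mathbf w+\mathbf h_2\times g\mathbf u_2 .
\label{t12}
\end{equation}
The unknown $j$ cancels in the sum. With $g\mathbf b_k=G\mathbf h_k$ the sum equals
\begin{equation}
\mathbf d=\frac{\mathbf h_1\times G(\mathbf h_2-\mathbf h_1\cos\vartheta)+\mathbf h_2\times G(\mathbf h_1-\mathbf h_2\cos\vartheta)}{\sin\vartheta}.
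\label{d}
\end{equation}
Equation~(\ref{Wt}) and the triangle inequality now yield
\begin{equation}
\sqrt{W_0^{(1)}}+\sqrt{W_0^{(2)}}\;\ge\;\sqrt{W_*\,\mathbf d\cdot\kappa\mathbf d}\;.
\label{pair}
\end{equation}
\emph{The right-hand side contains only the resonance frequency, the measured tensor $G$, and the density and elastic constants of the host.}

No better inequality exists. The vectors $\mathbf w$, $\mathbf w\times\mathbf b_1$, and $\mathbf w\times\mathbf b_2$ are linearly independent, so $j$ can be prescribed on each of them separately. For any $0\le p\le1$ there is thus a $j$ for which
\begin{equation}
\mathbf t_1(\mathbf w)=\mathbf t_2(\mathbf w)=0,\qquad \mathbf t_1(\mathbf u_1)=p\,\mathbf d,\qquad \mathbf t_2(\mathbf u_2)=(1-p)\,\mathbf d .
\label{p}
\end{equation}
Appendix~\ref{app:attain} constructs a center with any prescribed $j$ and $g$. It shows that every pair of rates obeying Eq.~(\ref{pair}) occurs for some center with the given $g$ tensor.

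For fields along the principal axes $y$ and $z$ of $g$, one has $\mathbf h_1=\mathbf e_y/g_y$, $\mathbf h_2=\mathbf e_z/g_z$, and $\vartheta=\pi/2$. Then
\begin{equation}
\sqrt{W_0^{(y)}}+\sqrt{W_0^{(z)}}\ge\sqrt{W_*\kappa_{xx}}\,\left|\frac{g_y}{g_z}-\frac{g_z}{g_y}\right| .
\label{principal}
\end{equation}
For all three axes, Eq.~(\ref{Wt}) has six terms, which form three pairs of the type~(\ref{t12}). Using $\|\mathbf a\|^2+\|\mathbf a'\|^2\ge\frac12\|\mathbf a+\mathbf a'\|^2$ for each pair, one finds
\begin{equation}
W_0^{(x)}+W_0^{(y)}+W_0^{(z)}\ge\frac{W_*}{2}\sum_{\rm cyclic}\kappa_{xx}\left(\frac{g_y}{g_z}-\frac{g_z}{g_y}\right)^2 .
\label{three}
\end{equation}
Equality is reached for a diagonal $j$ with $j_x=\frac12(g_y/g_z+g_z/g_y)$, and cyclically.

A familiar center saturates Eq.~(\ref{principal}). Take a rigid half-integer spin $S\ge3/2$ with anisotropy $DS_z^2$, $D>0$, and $\mathbf M=g_0\mu_B\mathbf S$, in an isotropic medium. Its ground doublet has $j=g/g_0=\mathrm{diag}(\ell,\ell,1)$ with $\ell=S+1/2$. Equation~(\ref{t}) gives
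\begin{equation}
W_0^{(z)}=0,\qquad W_0^{(y)}=W_*v_t^{-5}(\ell-1/\ell)^2 .
\end{equation}
The choice $j=1$ with the same $g$ would give $W_0^{(z)}=2W_*v_t^{-5}(\ell-1)^2>0$. A formula that presupposes $j$ is therefore not a bound for all doublets with a given $g$ tensor.

\subsection{Raman processes}

By Eq.~(\ref{tensor}), the quadratic form in Eq.~(\ref{WR}) can only decrease if we keep the block $A_{ab}$ and replace $J$ by $K$. Suppose that $K(\omega')=(\omega'/\omega)^3K(\omega)$. This holds for a point center at any $\omega_0$, and for any center and host at $\omega_0=0$. The form $K\otimes K$ commutes with the exchange of the two indices, so the symmetric and antisymmetric parts of $A_{ab}$ do not interfere.

We drop the symmetric part and use Eq.~(\ref{f}), together with the identity $\epsilon_{abc}\epsilon_{a'b'c'}K_{aa'}K_{bb'}=2(\cof K)_{cc'}$. The result is
\begin{equation}
W_R\ge4\pi\int_0^{\omega_c}d\omega\;n_\omega(n_{\omega'}+1)\,\bar\omega^2\Big(\frac{\omega'}{\omega}\Big)^3\;\mathbf f_{-+}^\dagger\big[\cof K(\omega)\big]\mathbf f_{-+}.
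\label{raman}
\end{equation}
This inequality holds at any temperature and field, for any two levels and all couplings.

For a point center in zero field with $\hbar\omega_0\ll k_BT\ll E_g$, Eq.~(\ref{error}) allows us to use the low-frequency value of $\mathbf f$. With Eq.~(\ref{kappa}) and the integral~(\ref{I8}), the bound becomes, to leading order,
\begin{equation}
W_R\ge Y_*\,\mathbf f_{-+}^\dagger(\cof\kappa)\,\mathbf f_{-+},\qquad
Y_*=\frac{4\pi^5}{135}\frac{\hbar^2}{\rho^2}\left(\frac{k_BT}{\hbar}\right)^9 .
\label{T9}
\end{equation}
For tunnel-split states $\mathbf f_{-+}=\mathbf S_{-+}$, so one matrix element controls both the direct and the Raman bound. No choice of couplings can make the rate fall faster than $T^9$ in this range. This supports the $T^9$ law of Ref.~\cite{ho}, rather than the $T^{11}$ law obtained in Ref.~\cite{ccg06}.

For a Kramers doublet in zero field the whole relaxation matrix can be bounded. Appendix~\ref{app:TR} shows that its Bloch vector $\mathbf p$ obeys
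\begin{equation}
\dot{\mathbf p}=-\Gamma\mathbf p,\qquad \Gamma=\tfrac12(\tr Y-Y),
\label{bloch}
\end{equation}
where the real symmetric matrix $Y$ satisfies, in any host,
\begin{equation}
Y\ge4\pi\int_0^{\omega_c}d\omega\;n_\omega(n_\omega+1)\,\omega^2\,f^T(\omega)\big[\cof K(\omega)\big]f(\omega).
\label{Ybound}
\end{equation}
Here $f(\omega)$ is defined by $P\hat{\mathbf f}P=\frac12f(\omega)\bm\sigma$. The map $Y\mapsto\tr Y-Y$ preserves the order of symmetric matrices, so Eq.~(\ref{Ybound}) bounds the decay of every component of $\mathbf p$.

For a point center, equality is attained by the same coupling that minimizes the direct rates. At low temperature the minimum is $Y=Y_*f^T(\cof\kappa)f$, with $f=j-\cof j$. In isotropic and cubic media, with the quantization axis along the principal axis $z$ of $j$, this gives
\begin{equation}
\frac1{T_1}=\Gamma_{zz}\ge\frac{Y_*}{2v_t^{10}}(f_x^2+f_y^2),\qquad
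\frac1{T_2}=\frac{\Gamma_{xx}+\Gamma_{yy}}2\ge\frac{Y_*}{4v_t^{10}}(f_x^2+f_y^2+2f_z^2).
\label{T1T2}
\end{equation}
In these media the rigid center is the optimal one, so the rotational Raman rate studied in Ref.~\cite{ho} is a true minimum. In the layered media of Eq.~(\ref{ratio}) it is not. There $(\cof\kappa)_{zz}=\kappa_{xx}\kappa_{yy}$, and the dephasing of an Ising doublet aligned with the hexagonal axis can be lower than the rigid value by the square of that ratio.

Finally, we ask whether a doublet can escape both mechanisms. If $j=\cof j$, then $j^Tj=j^T\cof j=\det j$. Hence $f$ vanishes only if $j=0$ or $j$ is a proper rotation. For a field along the principal axis $z$ of $g$, Eq.~(\ref{Wt}) vanishes only if $j\mathbf e_x=(g_y/g_z)\mathbf e_x$ and $j\mathbf e_y=(g_x/g_z)\mathbf e_y$. The two conditions are compatible only when $g_x=g_y=0$ or $|g_x|=|g_y|=|g_z|$. For every other $g$ tensor, a center that avoids the direct process in this orientation has a nonzero $T^9$ decoherence rate in the weak-field limit.

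\section{Discussion}
\label{sec:disc}

We have determined how far spin-lattice relaxation can be reduced by a choice of magnetoelastic couplings. The answer is set by the part of the local rotation that is uncorrelated with deformation. In isotropic and cubic media this is the whole rotation, and the one-phonon rate of Ref.~\cite{cgs} is the exact minimum. In less symmetric crystals strain can cancel most of it.

The effect is large for realistic elastic constants. Graphite has $C_{11}=1109$, $C_{66}=485$, $C_{33}=38.7$, and $C_{44}=5.0$~GPa~\cite{bosak}. With these values, and with $C_{13}=-C_{44}$ in place of the measured value near zero, Eq.~(\ref{ratio}) gives $r\approx0.021$. The minimum is then about 13 times below the rigid rate for the direct process, and about 160 times below it for Raman dephasing of an Ising doublet. Appendix~\ref{app:layer} shows that the required coupling is no stronger than the anisotropy constant itself.

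Equation~(\ref{pair}) applies to centers whose angular momentum is not known, such as ions with unquenched orbital moments or mixed multiplets. It can be tested with an ordinary resonance experiment, since the direct rate is $1/T_1=W_0\coth(\hbar\omega_0/2k_BT)$. As an illustration, take a cubic host with $\rho=6$~g/cm$^3$ and $v_t=2.5$~km/s, and a doublet with $g_y/g_z=7$ at $\omega_0/2\pi=10$~GHz. Equation~(\ref{principal}) requires $W_0\ge1.4\times10^{-2}$~s$^{-1}$ for at least one of the two orientations. In that orientation $T_1$ cannot exceed about $70$~s, even at zero temperature.

The matrix $K(\omega)$ also covers spins near surfaces, where relaxation by lattice rotations has recently been considered~\cite{matsuo}. Both terms of Eq.~(\ref{torque}) must be kept there. They cancel for a free spin, as found in Ref.~\cite{cgs} for the bulk.

The bounds have a definite range of validity. The lattice is harmonic, and higher orders in the spin-phonon coupling are not included. The expressions containing $\kappa$ assume, as the earlier work does, that the center responds only to the local displacement gradient. An extended center obeys Eqs.~(\ref{direct}) and~(\ref{Ybound}) with its own $K(\omega)$, which can be smaller because more couplings are available. The Raman bound has been shown to be optimal only for point centers with a Kramers doublet in zero field. In other cases the symmetric part of the amplitude may raise the minimum.

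\appendix

\section{Layered crystal}
\label{app:layer}

Consider a hexagonal medium with $C_{13}=-C_{44}$. It is stable if $C_{11}>C_{66}>0$, $C_{44}>0$, and $C_{44}^2<C_{33}(C_{11}-C_{66})$, which allows $C_{44}\to0$. The three modes are polarized along the basal projection of $\mathbf n$, across it in the basal plane, and along $z$. Their values of $\rho v^2$ are, respectively,
\begin{equation}
C_{11}n_\perp^2+C_{44}n_z^2,\qquad C_{66}n_\perp^2+C_{44}n_z^2,\qquad C_{44}n_\perp^2+C_{33}n_z^2 .
\end{equation}
The gradients $\partial_zu_x$ and $\partial_xu_z$ belong to different modes and are uncorrelated. By Eqs.~(\ref{Jcont}) and~(\ref{ellipsoid}), their spectral densities in units of $\hbar\omega^3/4\pi^2\rho$ are
\begin{equation}
\alpha=\frac{\rho^{5/2}}{6C_{44}^{3/2}}\left(\frac1{C_{11}}+\frac1{C_{66}}\right),\qquad
\beta=\frac{\rho^{5/2}}{3C_{44}^2C_{33}^{1/2}} .
\end{equation}
In $\alpha$, each of the two basal modes has weight $1/2$ from the azimuthal average.

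Mirror symmetry allows $\delta\phi_y=\frac12(\partial_zu_x-\partial_xu_z)$ to correlate only with $\varepsilon_{xz}=\frac12(\partial_zu_x+\partial_xu_z)$. In the same units, for this pair,
\begin{equation}
J_{\phi\phi}=J_{\varepsilon\varepsilon}=\frac{\alpha+\beta}4,\qquad J_{\phi\varepsilon}=\frac{\alpha-\beta}4,\qquad K_{yy}=\frac{\alpha\beta}{\alpha+\beta}.
\end{equation}
Axial symmetry gives $K_{xx}=K_{yy}$, and Eq.~(\ref{ratio}) follows with $r=\alpha/\beta$.

For $\hat H_S=-DS_z^2$ one has $\hat\tau_x=D\{S_y,S_z\}$ and $\hat\tau_y=-D\{S_x,S_z\}$. The optimal coupling is
\begin{equation}
\hat\Lambda\cdot\varepsilon=\frac{r-1}{r+1}\,D\,\big(\{S_x,S_z\}\varepsilon_{xz}+\{S_y,S_z\}\varepsilon_{yz}\big).
\end{equation}
This is an ordinary axially symmetric magnetoelastic term. It reduces the rates of all transitions $m\to m\pm1$ by the factor~(\ref{ratio}).

\section{Time reversal and the relaxation matrix}
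\label{app:TR}

Within a Kramers doublet, a Hermitian operator that is even under time reversal is a real multiple of $P$, and one that is odd is traceless~\cite{ab}. At $\mathbf H=0$ the operators $\hat X_\alpha$, $\hat X_{\alpha\beta}$, and $\hat Z_\pm$ are Hermitian and even. The symmetric part of $\hat A_{\alpha\beta}$ is therefore Hermitian and even. Its antisymmetric part is anti-Hermitian and even, that is, $i$ times a Hermitian odd operator. Hence
\begin{equation}
P\hat A_{\alpha\beta}P=c_{\alpha\beta}+\tfrac i2\,\mathbf a_{\alpha\beta}\cdot\bm\sigma ,
\end{equation}
with $c_{\alpha\beta}$ real and symmetric, and $\mathbf a_{\alpha\beta}$ real and antisymmetric.

The scattering $\nu\to\nu'$ acts on the doublet with the operator $\hat O=c+\frac i2\mathbf a\cdot\bm\sigma$, where $c$ and $\mathbf a$ are obtained by contraction with $q_{\alpha\nu'}q_{\beta\nu}$. The golden-rule master equation for the density matrix $\varrho$ is
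\begin{equation}
\dot\varrho=\frac{2\pi}{\hbar^2}\sum_{\nu\nu'}n_{\omega_\nu}(n_{\omega_\nu}+1)\,\delta(\omega_\nu-\omega_{\nu'})\left(\hat O\varrho\hat O^\dagger-\tfrac12\{\hat O^\dagger\hat O,\varrho\}\right).
\end{equation}
Forward scattering has $\mathbf a=0$ and does not split the doublet. The terms with $c^2$ vanish. The terms linear in $c$ cancel under $\nu\leftrightarrow\nu'$, because $c$ is even and $\mathbf a$ is odd under this exchange. Each remaining term contributes $-\frac12[a^2\mathbf p-\mathbf a(\mathbf a\cdot\mathbf p)]$ to $\dot{\mathbf p}$.

This proves Eq.~(\ref{bloch}), where for any real vector $\mathbf y$
\begin{equation}
\mathbf y\cdot Y\mathbf y=\frac{2\pi}{\hbar^2}\int_0^{\omega_c}d\omega\;n_\omega(n_\omega+1)\,(\mathbf y\cdot\mathbf a_{\alpha\beta})J_{\alpha\gamma}J_{\beta\delta}(\mathbf y\cdot\mathbf a_{\gamma\delta}).
\end{equation}
By Eq.~(\ref{f}), the rotational block is $\mathbf y\cdot\mathbf a_{ab}=-\hbar\omega\,\epsilon_{abc}[f(\omega)\mathbf y]_c$. Applying Eq.~(\ref{tensor}) gives Eq.~(\ref{Ybound}).

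The second-order couplings $\hat X_{\alpha\beta}$ do not enter $\mathbf a_{\alpha\beta}$ at all. If $\hat X_\alpha q_\alpha=\hat{\bm\tau}\cdot\bm\chi$, then $\mathbf a$ is the rotational block contracted with the mode amplitudes of $\bm\chi$. Their spectral density is $K$, and Eq.~(\ref{Ybound}) becomes an equality.

\section{Centers that attain the bounds}
\label{app:attain}

For a point center, write the deformation gradient in polar form, $1+\nabla\mathbf u=\mathbb R\mathbb U$. Let $\mathbb Q=\mathbb R\mathbb R_1$, where $\mathbb R_1$ is the rotation by the angle $-L(\mathbb U-1)$, and let $\hat Q$ represent $\mathbb Q$ on the states of the center. Define
\begin{equation}
\hat{\mathcal H}=\hat Q\,\hat H_S(\mathbb Q^{-1}\mathbf H)\,\hat Q^{-1}.
\label{optimal}
\end{equation}
A further rotation of the body multiplies $\mathbb Q$ from the left, so Eq.~(\ref{optimal}) is exactly covariant. It also respects time reversal, as well as any point symmetry shared by $\hat H_S$ and the elastic tensor.

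To first order $\mathbb Q$ is the rotation by $\bm\chi$, so that $\hat\Lambda=-L^T\hat{\bm\tau}$. Equation~(\ref{direct}) is then an equality for all transitions and fields at once. For an extended center one replaces $\mathbb R$ by a frame attached to the atoms and $\mathbb U-1$ by the internal coordinates in that frame. One then uses $L$ at the frequency of interest.

Next we realize arbitrary matrices $j$ and $g$. For a half-integer $S\ge3/2$, the states $m=\pm S$ along a unit vector $\mathbf n$ form a Kramers pair. In a suitable Kramers basis its matrix $j$ is $2S\,\mathbf n\mathbf v^T$, with any chosen unit vector $\mathbf v$. Write the desired matrix in singular-value form, $j=\sum_{k=1}^3s_k\mathbf n_k\mathbf v_k^T$, and choose $2S\ge\sum_ks_k$.

Take five copies of the spin $S$. In the first three use the pairs with matrices $2S\,\mathbf n_k\mathbf v_k^T$, with weights $p_k=s_k/2S$. In the last two use pairs with opposite matrices, which share the remaining weight equally. The states
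\begin{equation}
|\!\uparrow\rangle=\sum_{k=1}^5\sqrt{p_k}\,|\!\uparrow,k\rangle,\qquad
|\!\downarrow\rangle=\sum_{k=1}^5\sqrt{p_k}\,|\!\downarrow,k\rangle
\end{equation}
form a Kramers pair. Since $\mathbf S$ does not connect different copies, this pair has the desired $j$. With $P$ its projector, put
\begin{equation}
\hat H_S=E_g(1-P)-\tfrac12\mu_B\,\mathbf H\cdot g\bm\sigma ,
\end{equation}
where $\bm\sigma$ acts within the pair. Inserting this into Eq.~(\ref{optimal}), with $j$ chosen from Eq.~(\ref{p}), gives every point on the boundary of the region~(\ref{pair}).

To reach the interior, add in the frame $\mathbb Q$ a term proportional to $(\mathbf m\cdot\mathbf H)(\mathbf w\cdot\bm\sigma)\tr(\mathbb U-1)$, with $\mathbf m\cdot\mathbf h_2=0$ and $\mathbf m\cdot\mathbf h_1\ne0$. It respects both symmetries and leaves $\hat H_S$ unchanged. By Eq.~(\ref{square}) it raises $W_0^{(1)}$ by any desired amount without affecting $W_0^{(2)}$. The same can be done with the two fields interchanged.

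\section{Angular averages and integrals}
\label{app:useful}

For a point center, write $x_\alpha q_\alpha=N_{ab}\partial_bu_a$. Equation~(\ref{Jcont}) gives
\begin{equation}
x^\dagger Jx=\frac{\hbar\omega^3}{4\pi^2\rho}\big\langle(N\mathbf n)^\dagger\mathcal V^{-5}N\mathbf n\big\rangle
\ge\frac{\hbar\omega^3}{4\pi^2\rho\,v_{\max}^5}\big\langle|N\mathbf n|^2\big\rangle .
\end{equation}
Substituting $\mathbf u=\bm\theta\times\mathbf r$ and using $\langle n_an_b\rangle=\delta_{ab}/3$, one finds $\bm\theta\cdot\bm\tau=3\langle(\bm\theta\times\mathbf n)\cdot N\mathbf n\rangle$. Since $\langle|\bm\theta\times\mathbf n|^2\rangle=\frac23|\bm\theta|^2$, the Cauchy--Schwarz inequality with $\bm\theta=\bm\tau^*$ gives $\langle|N\mathbf n|^2\rangle\ge|\bm\tau|^2/6$. Minimizing over $\lambda$ proves the left inequality of Eq.~(\ref{kappabounds}).

For a positive matrix $B$, the formula for the volume of an ellipsoid gives $\langle(\mathbf n\cdot B\mathbf n)^{-3/2}\rangle=(\det B)^{-1/2}$. Differentiation with respect to $B$ yields
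\begin{equation}
\big\langle n_an_b(\mathbf n\cdot B\mathbf n)^{-5/2}\big\rangle=\frac{(B^{-1})_{ab}}{3\sqrt{\det B}} .
\label{ellipsoid}
\end{equation}
The thermal integral needed in Eq.~(\ref{T9}) is
\begin{equation}
\int_0^\infty\frac{x^8e^x\,dx}{(e^x-1)^2}=8!\,\zeta(8)=\frac{64\pi^8}{15}.
\label{I8}
\end{equation}

\end{document}
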